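\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman{*}), ref=(\roman{*})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ptwo}{\ensuremath{\overline{\mathrm{P2}}}}

\begin{document}
\title{Strong regularity and the converse of Bourgain's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that a separable Banach space $X$ fails to be strongly
  regular if and only if $\ell_2(X)$ can be renormed so that every
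  finite convex combination of slices of the unit ball contains a
  non-empty relatively weakly open subset of the open unit ball.
  If $X$ is infinite-dimensional and either does not contain $\ell_1$
  or contains its own square, then $\ell_2(X)$ can be replaced by $X$.
  Every separable space containing $c_0$ can be renormed so that the
  same holds for the closed unit ball.
\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces in this paper are real. We write $B_X$, $B_X^\circ$
and $S_X$ for the closed unit ball, the open unit ball and the unit
sphere of $X$. A \emph{slice} of a bounded convex set $C\subset X$ is a
set
\begin{equation*}
  \{x\in C : f(x)>\sup f(C)-\alpha\}
\end{equation*}
with $f\in X^*$ and $\alpha>0$. Convex combinations are always finite.

Bourgain's lemma \cite[Lemma~II.1]{GGMS} says that inside any non-empty
relatively weakly open subset of $C$ one can find a convex combination
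of slices of $C$. Nygaard asked whether a unit ball can satisfy the
converse. Abrahamsen and Lima \cite{AL} gave the first examples, and
they asked which spaces have the properties P1, P2 and P3 below. The
names come from \cite{HKP}.

\begin{definition}\label{def:P}
  A Banach space $X$ has
  \begin{enumerate}
  \item \emph{property} P1 if every convex combination of slices of
    $B_X$ is relatively weakly open in $B_X$;
  \item \emph{property} P2 if every convex combination of slices of
    $B_X$ contains a non-empty relatively weakly open subset of $B_X$;
  \item \emph{property} \Ptwo{} if every convex combination of slices
    of $B_X$ contains a non-empty relatively weakly open subset of
    $B_X^\circ$;
  \item \emph{property} P3 if every convex combination of slices of
    $B_X$ meets $S_X$.
  \end{enumerate}
\end{definition}

Thus P2 is the converse of Bourgain's lemma for the closed ball, and
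\Ptwo{} is the converse for the open ball. A convex set with non-empty
interior has the same interior as its closure. Hence \Ptwo{} holds
exactly when the norm closure of every convex combination of slices has
non-empty relative weak interior in $B_X$. This explains the notation,
which parallels $\overline{\mathrm{P1}}$ in \cite{Hal}.

So far P2 has been found in rather special spaces. The spaces $c_0$ and
$C(K)$, with $K$ scattered, have P1 \cite{AL}, and so do some
vector-valued versions of them \cite{ABHLP} and the isometric preduals
of $\ell_1$ \cite{LM}. The space $L_1[0,1]$ has P2 by \cite{AL} and
\cite{ABHLP}, as do $\ell_1$-sums of two spaces with P1 \cite{HKP}. On
the other hand, $C[0,1]$ has P3 and fails P2 \cite{HKP}. Haller
\cite{Hal} has recently shown that P1 can be tested on pairs of slices,
while P2 and P3 cannot.

There is one evident isomorphic obstruction: an infinite-dimensional
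space with any of the four properties is not strongly regular. The aim
of this paper is to show that this is, to a large extent, the only
obstruction. Let $X$ be separable and not strongly regular. We prove
that $X$ always has an equivalent norm with P3, and that $\ell_2(X)$
always has an equivalent norm with \Ptwo. The space $X$ itself has an
equivalent norm with \Ptwo{} if it does not contain $\ell_1$, and also
if it contains $X\oplus X$. See Theorems~\ref{thm:renorm}
and~\ref{thm:char}. When $X$ contains $c_0$ we obtain P2 itself
(Theorem~\ref{thm:c0}). We have not been able to remove the side
conditions for \Ptwo, nor to pass to the closed ball in general; see
Section~\ref{sec:questions}.

Earlier renorming results for such spaces concern the \emph{size} of
convex combinations of slices. If $X$ is not strongly regular, then it
can be renormed so that they all have diameter at least $1-\eps$
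\cite{BLR2}. Diameter $2$ can be reached in spaces containing $c_0$
\cite{BLR1} and in the duals of separable spaces containing $\ell_1$
\cite{LL}. Hamad \cite{Ham} characterizes the separable spaces with a
Daugavet renorming, and he reports a proposed proof that every space
failing the Radon--Nikod\'ym property has a norm whose slices have
diameter $2$. Property P3 says that diameter $2$ is attained in every
convex combination of slices \cite[Theorem~3.4]{LMR}. Property \Ptwo{}
asks for something of a different kind: finitely many linear
inequalities must force a point to split into pieces lying in
prescribed slices.

Several ingredients of our proofs are borrowed.
Lemma~\ref{lem:common} uses Blackwell's approachability argument
\cite{Bl}. Averaging along a finite tree, as in Lemma~\ref{lem:family},
and building the ball by adding points and functionals in turn, both
appear in \cite[Section~4]{Ham}. The role of the square is reminiscent
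of Schachermayer's theorem that the Radon--Nikod\'ym and Krein--Milman
properties agree for spaces isomorphic to their squares \cite{Sch}. The
tree of vectors in Theorem~\ref{thm:c0} goes back to Argyros, Odell and
Rosenthal \cite{AOR}.

For unexplained notation and standard facts we refer to \cite{FHHMZ}.

\section{Main results}

We first recall the following notion from \cite{GGMS}.

\begin{definition}
  A Banach space is \emph{strongly regular} if each of its non-empty
  closed bounded convex subsets has convex combinations of slices of
  arbitrarily small diameter.
\end{definition}

The main theorem requires three lemmas. In the first two, $Y$ and $Z$
are closed subspaces of a Banach space $X$, the space $Y$ is not
strongly regular, and the quotient map $X\to X/Z$ is an isomorphism on
$Y$. We allow $Z=\{0\}$. A \emph{cofinite} subspace is a closed subspace
of finite codimension in $Y$.

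\begin{lemma}\label{lem:common}
  There are a non-empty bounded, convex, symmetric, open subset $O$ of
  $Y$ and a constant $M$ with the following property. Let
  $o_1,\dots,o_n\in O$, let $H$ be cofinite, and let $F\subset X$ be a
  finite-dimensional subspace. Then there are $d_1,\dots,d_n\in H$ and
  $g\in(F+Z)^\perp$ such that $\|g\|\le M$ and
  \begin{equation*}
    o_j+d_j\in O,\qquad g(d_j)=1\qquad(1\le j\le n).
  \end{equation*}
\end{lemma}

\begin{proof}
  Passing to $X/Z$, we may assume that $Z=\{0\}$. By Bourgain's lemma
  there are a closed bounded convex set $C\subset Y$ and $\delta>0$ such
  that every convex combination of non-empty relatively weakly open
  subsets of $C$ has diameter greater than $\delta$. Put
  $O=C-C+B_Y^\circ$, $K=\diam O$ and $\gamma=\delta/24$.

  We claim that for all $o_j$, $H$, $F$ as in the statement, and all
  weights $\lambda_j\ge0$ with sum $1$, there are $d_j\in H$ and
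  $g\in B_{X^*}\cap F^\perp$ with
  \begin{equation}\label{eq:average}
    o_j+d_j\in O,\qquad 0\le g(d_j)\le K,\qquad
    \sum_j\lambda_jg(d_j)\ge2\gamma.
  \end{equation}
  After shrinking $H$ we may assume that $\dist(d,F)\ge\|d\|/3$ for
  $d\in H$. Write $o_j=c_j-c_j'+b_j$ with $c_j,c_j'\in C$ and
  $b_j\in B_Y^\circ$. Choose $0<r<\delta/4$ with $\|b_j\|+r<1$ for all
  $j$. The sets
  \begin{equation*}
    U_j=\{c\in C:\dist(c-c_j,H)<r\}
  \end{equation*}
  are relatively weakly open. So there are $x_j\in U_j$ with
  $\|\sum_j\lambda_j(x_j-c_j)\|>\delta/2$. Take $d_j\in H$ with
  $\|x_j-c_j-d_j\|<r$. Then $o_j+d_j\in O$ and
  $\|\sum_j\lambda_jd_j\|>\delta/4$. Hence some
  $g\in B_{X^*}\cap F^\perp$ has $\sum_j\lambda_jg(d_j)\ge\delta/12$.
  Replacing $d_j$ by $0$ when $g(d_j)<0$ gives \eqref{eq:average}.

  We now apply the claim repeatedly. Suppose that $d_j^m$ and $g_m$
  have been found for $m\le l$, and put
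  \begin{equation*}
    r_j^l=\Big(\sum_{m\le l}\big(2\gamma-g_m(d_j^m)\big)\Big)^+ .
  \end{equation*}
  To get $d_j^{l+1}$ and $g_{l+1}$, use the points
  $o_j+\sum_{m\le l}d_j^m$, intersect $H$ with the kernels of
  $g_1,\dots,g_l$, enlarge $F$ by all the earlier $d_j^m$, and take
  weights proportional to $r_j^l$ (any weights if all $r_j^l$ vanish).
  By \eqref{eq:average},
  \begin{equation*}
    \sum_j(r_j^{l+1})^2
    \le\sum_j\big(r_j^l+2\gamma-g_{l+1}(d_j^{l+1})\big)^2
    \le\sum_j(r_j^l)^2+nK^2 .
  \end{equation*}
  Thus $r_j^N\le K\sqrt{nN}\le\gamma N$ for $N$ large. Put
  $g=N^{-1}\sum_{m\le N}g_m$ and $d_j=\sum_{m\le N}d_j^m$. Since
  $g_m(d_j^{m'})=0$ for $m\ne m'$, we get $g(d_j)\ge\gamma$ for every
  $j$. It remains to multiply $d_j$ by $\gamma/g(d_j)\le1$ and to divide
  $g$ by $\gamma$. So $M=1/\gamma$ works.
\end{proof}

We keep $O$ and $M$, and from now on $K$ is the diameter of $O$ in $X$.
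The next lemma gives a family of such moves whose mean is almost zero,
with each move singled out by its own functional.

\begin{lemma}\label{lem:family}
  Let $o_1,\dots,o_n$, $H$ and $F$ be as in Lemma~\ref{lem:common} and
  let $\eps>0$. There are a finite set $I$, weights $p_i\ge0$ with sum
  $1$, vectors $d_j^i\in H$, and functionals $g^i\in(F+Z)^\perp$ with
  $\|g^i\|\le2M$, such that for all $i\in I$ and $1\le j\le n$
  \begin{enumerate}
  \item\label{it:in} $o_j+d_j^i\in O$;
  \item\label{it:mean} $\|\sum_{i\in I}p_id_j^i\|\le\eps$;
  \item\label{it:peak} $g^i(d_j^i)=1$, and $|g^i(d_j^{i'})|<1$ for
    $i'\ne i$;
  \item\label{it:indep} $d_1^i,\dots,d_n^i$ are linearly independent
    modulo $F+Z$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose $L\in\mathbb N$ so that $\theta=MK/L$ satisfies $\theta\le1$
  and $\theta K\le\eps/3$. In Lemma~\ref{lem:common} we may shrink $H$
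  at will. So for any fixed data, $0$ lies in the weak closure in $Y^n$
  of the set of tuples $(d_j)$ which that lemma can produce. By Mazur's
  theorem, finitely many such tuples have a convex combination whose
  coordinates all have norm at most $\eps/(3L)$.

  We use this to build a finite tree in which each edge $e$ carries a
  tuple $(d_j^e)$ and a functional $g^e$. The vertices are treated one
  at a time, parents before children. At a vertex $v$ we use the points
  $o_j+\sum_e d_j^e$, the sum being taken along the path from the root
  to $v$. We intersect $H$ with the kernels of all functionals chosen
  so far, and we enlarge $F$ by all vectors chosen so far. If $v$ has
  height less than $L$, the edges leaving $v$ are given by a finite
  family as above, and they are weighted by its convex coefficients. If
  $v$ has height $L$, a single edge of weight $1$ leaves $v$, given by
  Lemma~\ref{lem:common}, and the tree ends there. Then
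  $g^e(d_j^e)=1$ and $|g^e(d_j^{e'})|\le MK$ for all $e,e'$, and
  $g^e(d_j^{e'})=0$ if $e$ and $e'$ leave different vertices.

  Let $I$ be the set of maximal paths $i=(e_1,\dots,e_{L+1})$, and let
  $p_i$ be the product of the weights along $i$. Define
  \begin{equation*}
    d_j^i=\sum_{l=1}^Ld_j^{e_l}+\theta d_j^{e_{L+1}},\qquad
    g^i=\frac1{1+\theta}
    \Big(\frac1L\sum_{l=1}^Lg^{e_l}+g^{e_{L+1}}\Big).
  \end{equation*}
  Then \ref{it:in} holds by convexity, \ref{it:mean} holds with
  $2\eps/3$ in place of $\eps$, and $g^i(d_j^i)=1$. A path $i'\ne i$
  shares $l\le L-1$ edges with $i$, so
  \begin{equation*}
    (1+\theta)|g^i(d_j^{i'})|\le\frac{l+MK}{L}<1+\theta .
  \end{equation*}

  Finally, choose $y_1,\dots,y_n\in H\cap\bigcap_i\ker g^i$ which are
  linearly independent modulo the span of $F$, $Z$ and all the $d_j^i$.
  Replace $d_j^i$ by $d_j^i+ty_j$ with $t>0$ small. This gives
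  \ref{it:indep}, and the other properties persist because $O$ is open.
\end{proof}

The third lemma is only needed for spaces without $\ell_1$. Let $o\in O$
and $\eta>0$. We call $A\subset B_{Y^*}$ \emph{$(o,\eta)$-tame} if for
every cofinite $H$ there are $d\in H$ with $o+d\in O$, and a cofinite
$H'$, such that
\begin{equation}\label{eq:tame}
  |f(y-o)|\le\eta\qquad\text{for all } f\in A
  \text{ and } y\in O\cap(o+d+H').
\end{equation}

\begin{lemma}\label{lem:tame}
  If $Y$ is separable and does not contain $\ell_1$, then $B_{Y^*}$ is
  a countable union of $(o,\eta)$-tame sets.
\end{lemma}

\begin{proof}
  We show that every non-empty weak$^*$ closed set $Q\subset B_{Y^*}$
  has a non-empty relatively weak$^*$ open tame subset. This suffices:
  removing such subsets one after another exhausts the compact metric
  space $B_{Y^*}$ at a countable ordinal.

  Let $(V_m)$ be a base of non-empty open sets for $Q$ and let
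  $(\varphi_m)$ be weak$^*$ dense in $Q$. Suppose that no $V_m$ is tame,
  and let $H_m$ be a cofinite subspace which shows this. Put
  $E_n=\bigcap_{m\le n}(H_m\cap\ker\varphi_m)$. For each $n$ there is
  $y_n\in O\cap(o+E_n)$ with
  \begin{equation}\label{eq:wild}
    \sup_{f\in V_m}|f(y_n-o)|>\eta\qquad(m\le n).
  \end{equation}
  Indeed, start from $y=o$ and treat $m=1,\dots,n$ in turn. At step $m$,
  use that \eqref{eq:tame} fails for $A=V_m$, $d=y-o$ and
  $H'=E_n\cap\bigcap_{l<m}\ker f_l$. This gives $f_m\in V_m$ and a new
  point $y$ with $|f_m(y-o)|>\eta$, at which $f_1,\dots,f_{m-1}$ keep
  their values.

  By Rosenthal's theorem \cite{Ros}, some subsequence $(y_{n_k})$ is
  weakly Cauchy. By Baire's theorem there are $m$ and $N$ with
  $|f(y_{n_k}-y_{n_l})|\le\eta$ for all $f\in V_m$ and $k,l\ge N$. If
  $f$ is one of the $\varphi_i$, then $f(y_{n_l}-o)=0$ for large $l$. By
  density, $|f(y_{n_k}-o)|\le\eta$ for all $f\in V_m$ and $k\ge N$.
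  This contradicts \eqref{eq:wild}.
\end{proof}

\begin{theorem}\label{thm:renorm}
  Let $X$ be a separable Banach space with a closed subspace $V$ which
  is not strongly regular. Then $X$ has an equivalent norm with
  \textup{P3}. The norm can be chosen to have \Ptwo{} as well in each of
  the following cases.

  \emph{Case I:} $V$ contains no isomorphic copy of $\ell_1$.

  \emph{Case II:} $V$ contains an isomorphic copy of $V\oplus V$.
\end{theorem}

\begin{proof}
  The new unit ball will be the closed convex hull of a forest of
  points. A functional which peaks on $n$ subtrees will force a point
  near its peak to split into $n$ pieces, one for each subtree. Each
  piece must also lie in a prescribed slice. In Case~I we arrange that
  the functional defining the slice is almost constant on the subtree.
  In Case~II each subtree keeps a small independent copy of its own
  increments, and this lets a single functional act on different
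  subtrees in different prescribed ways.

  \medskip\noindent
  \textbf{Choice of $Y$ and $Z$.}

  In Case~II there are isomorphic embeddings $A,B\colon V\to V$ such
  that $A(V)+B(V)$ is a topological direct sum. Put $Y=A(V)$ and
  $Z=B(V)$. For $s\ge1$ let $J_s\colon Y\to Z$ be a non-zero multiple of
  $B^s|_Y$ with $\|J_s\|\le2^{-s}$. By induction,
  \begin{equation*}
    Y+B(Y)+\dots+B^m(Y)+B^{m+1}(V)
  \end{equation*}
  is a topological direct sum for every $m$. So the Hahn--Banach theorem
  gives:
  \begin{itemize}
  \item[$(*)$] If $\psi_s\in Y^*$ and $\psi_s=0$ for all but finitely
    many $s$, then there is $h\in Y^\perp$ with $hJ_s=\psi_s$ for all
    $s$.
  \end{itemize}
  If we are not in Case~II, put $Y=V$, $Z=\{0\}$ and $J_s=0$. (The two
  cases are treated separately, even if both hypotheses hold.) Let $O$,
  $M$ and $K$ be as above, and let $(u_k)$ be dense in $(4M)^{-1}B_X$.

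  \medskip\noindent
  \textbf{Definition of the norm.}

  Each node $a$ of the forest carries a point $x_a\in X$, a point
  $o_a\in O$ and an operator $T_a\colon Y\to X$. A root has $o_a=0$, and
  $T_a$ is the inclusion. Given a node $a$ and $d\in Y$ with
  $o_a+d\in O$, a \emph{child of $a$ with increment $d$} is a new node
  $b$ with
  \begin{equation*}
    x_b=x_a+T_ad,\qquad o_b=o_a+d,\qquad T_b=T_a+J_b .
  \end{equation*}
  Nodes are always added in pairs $\pm b$, where $x_{-b}=-x_b$,
  $o_{-b}=-o_b$ and $T_{-b}=T_b$. If $b$ is a child of $a$, then $-b$ is
  a child of $-a$. The operator $J_b=J_{-b}$ is $J_s$ when $\pm b$ is
  the $s$th pair of children to be created. We write $G(b)$ for the set
  consisting of $b$ and all its descendants.

  We also keep track of a cofinite subspace $H$, which starts as $Y$ and
  decreases. Every increment is taken from the current $H$. Stage $k$ of
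  the construction has three steps.

  \emph{Step 1.} Add a pair of roots with points $\pm u_k$.

  \emph{Step 2 (Case I only).} For each node $a$ and each rational
  $\eta>0$, fix a countable cover of $B_{Y^*}$ by $(o_a,\eta)$-tame sets
  (Lemma~\ref{lem:tame}). Take an existing node $a$, a number $\eta$,
  and a member of the corresponding cover. Let $d\in H$ and $H'$ be as
  in \eqref{eq:tame}. Add a child of $a$ with increment $d$, and replace
  $H$ by $H\cap H'$.

  \emph{Step 3.} Take a tuple $(a_1,\dots,a_n)$ of existing nodes, with
  repetitions allowed. Apply Lemma~\ref{lem:family} to
  $o_{a_1},\dots,o_{a_n}$, the current $H$, the span $F$ of the points
  $x_a$ of all existing nodes, and $\eps=1/k$. For all $i$ and $j$, add
  a child $b_j^i$ of $a_j$ with increment $d_j^i$. By
  Lemma~\ref{lem:family}\,\ref{it:indep} there are
  $h_j^i\in(F+Z)^\perp$ with $h_j^i(d_l^i)=\delta_{jl}$. Intersect $H$
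  with the kernels of all the $g^i$ and $h_j^i$.

  By the usual bookkeeping, every possible choice in Step~2 is made at
  some stage, and every tuple of nodes is used in Step~3 at infinitely
  many stages.

  Note that $\|T_a\|\le2$ and that $T_ay-y\in Z$ for $y\in Y$. For
  $c\in G(b)$, induction along the path from $b$ to $c$ gives
  \begin{equation}\label{eq:path}
    x_c-x_b=T_b(o_c-o_b)+\sum_{b\prec r\preceq c}J_r(o_c-o_r),
  \end{equation}
  where the sum runs over the nodes of that path other than $b$. In
  particular $\|x_c-x_b\|\le2K$. So the closed convex hull $D$ of all
  the points $x_a$ is bounded and symmetric, and it contains
  $(4M)^{-1}B_X$. It is the unit ball of our new norm.

  \medskip\noindent
  \textbf{Peak functionals.}

  Fix a stage $k$ and an index $i$ from its Step~3. The functionals
  $g^i$ and $h_j^i$ vanish on $Z$ and on all later increments. Hence
  they take the same value at a child created after stage $k$ as at its
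  parent. They also vanish at all nodes which existed before this step,
  and $|g^i|\le1/2$ at every root. Together with
  Lemma~\ref{lem:family}\,\ref{it:peak}, this shows that there is
  $\kappa>0$ such that
  \begin{equation}\label{eq:peak}
    \begin{aligned}
      &g^i(x_c)=1\quad\text{and}\quad h_j^i(x_c)=\delta_{jl}
      &&\text{if } c\in G(b_l^i),\\
      &g^i(x_c)\le1-\kappa
      &&\text{if } c\notin G(b_1^i)\cup\dots\cup G(b_n^i).
    \end{aligned}
  \end{equation}
  In particular $\max g^i(D)=1$.

  \medskip\noindent
  \textbf{Property P3.}

  Let $C=\sum_{j=1}^n\lambda_jS_j$, where $\lambda_j>0$,
  $\sum_j\lambda_j=1$, and the $S_j$ are slices of $D$. Shrinking the
  slices, we may assume that
  \begin{equation*}
    S_j=\{x\in D:f_j(x)>1-\alpha\},\qquad \sup f_j(D)=1,\qquad
    0<\alpha<1 .
  \end{equation*}
  Put $\eps=\alpha\min_j\lambda_j/16$. Choose nodes $a_1,\dots,a_n$ with
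  \begin{equation*}
    f_j(x_{a_j})>1-\eps/n .
  \end{equation*}
  In Case~I we can require in addition that
  \begin{equation}\label{eq:flat}
    |f_j(x_c-x_{c'})|\le\eps\qquad(c,c'\in G(a_j)).
  \end{equation}
  To see this, take a node $a$ with $f_j(x_a)>1-\eps/(2n)$ and a
  rational $\eta>0$ with $\eta\|f_j\|\le\eps/(2n)$. Let $a_j$ be the
  child of $a$ added in Step~2 for a tame set containing
  $f_j|_Y/\|f_j\|$. For $c\in G(a_j)$ we have $x_c-x_a=o_c-o_a$, so
  $|f_j(x_c-x_a)|\le\eps/(2n)$ by \eqref{eq:tame}.

  Take a stage $k$ at which $(a_1,\dots,a_n)$ is used in Step~3, with
  $k$ so large that
  \begin{equation}\label{eq:k}
    \frac2k\sum_j\|f_j\|\le\eps\qquad\text{and}\qquad
    2^{-k}K\max_j\|f_j\|\le\eps .
  \end{equation}
  By Lemma~\ref{lem:family}\,\ref{it:mean},
  $\|\sum_ip_ix_{b_j^i}-x_{a_j}\|\le2/k$ for every $j$. Hence there is
  an $i$ for which the nodes $b_j=b_j^i$ satisfy
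  \begin{equation}\label{eq:good}
    \sum_j\big(1-f_j(x_{b_j})\big)<2\eps .
  \end{equation}
  Write $g=g^i$ and $h_j=h_j^i$. All terms in \eqref{eq:good} are
  non-negative, so $x_{b_j}\in S_j$. Thus
  $x_0=\sum_j\lambda_jx_{b_j}$ belongs to $C$. Since
  $g(x_0)=1=\max g(D)$, the point $x_0$ has norm one. This proves P3.

  \medskip\noindent
  \textbf{Gluing the functionals $f_j$.}

  In both Case~I and Case~II there is $h\in X^*$ with
  \begin{equation}\label{eq:glue}
    |(h-f_j)(x_c-x_{b_j})|\le\eps\qquad(c\in G(b_j),\ 1\le j\le n).
  \end{equation}
  In Case~I take $h=0$ and use \eqref{eq:flat}. In Case~II, $(*)$ gives
  $h\in Y^\perp$ with $hJ_{b_j}=f_jT_{b_j}$ for $1\le j\le n$, and with
  $hJ_s=0$ for all the other operators $J_s$. The nodes $b_j$ were
  created in the same step, so $hT_{b_j}=hJ_{b_j}$. By \eqref{eq:path},
  \begin{equation*}
    h(x_c-x_{b_j})=f_j\big(T_{b_j}(o_c-o_{b_j})\big)
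    =f_j(x_c-x_{b_j})-\sum_{b_j\prec r\preceq c}f_j\big(J_r(o_c-o_r)\big).
  \end{equation*}
  The nodes $r$ in the last sum were created after stage $k$, so their
  operators are distinct $J_s$ with $s>k$. Now \eqref{eq:glue} follows
  from \eqref{eq:k}.

  \medskip\noindent
  \textbf{Conclusion.}

  For $\tau>0$ let $W$ be the set of all $y\in D$ with
  \begin{equation*}
    g(y)>1-\tau,\qquad |h(y-x_0)|<\tau,\qquad
    |h_j(y-x_0)|<\tau\quad(1\le j\le n).
  \end{equation*}
  This is a relatively weakly open neighborhood of $x_0$ in $D$. We show
  that $W\subset\overline C$ when $\tau$ is small, which proves \Ptwo.
  By norm density it is enough to consider those $y\in W$ which are
  convex combinations of points $x_a$. Below, the constants in
  $O(\tau)$ do not depend on $y$ or $\tau$.

  Write $y=\sum_{j=0}^nq_jy_j$ as a convex combination, where
  $y_j\in\conv\{x_c:c\in G(b_j)\}$ for $j\ge1$, and $y_0$ is a convex
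  combination of the points of the remaining nodes. By \eqref{eq:peak},
  the condition on $g$ gives $q_0<\tau/\kappa$, and then the condition
  on $h_j$ gives $q_j=\lambda_j+O(\tau)$ for $j\ge1$. The condition on
  $h$ now yields $\sum_j\lambda_jh(y_j-x_{b_j})=O(\tau)$. So for small
  $\tau$, \eqref{eq:glue} and \eqref{eq:good} give
  \begin{equation*}
    \sum_{j=1}^n\lambda_j\big(1-f_j(y_j)\big)
    <2\eps+\eps+O(\tau)<4\eps .
  \end{equation*}
  Every term is non-negative, so $f_j(y_j)>1-\alpha/4$ for each
  $j\ge1$.

  Put $\theta=\alpha/4$. For small $\tau$ we have
  $q_j\ge(1-\theta)\lambda_j$ for $j\ge1$. Hence there is $w\in D$ with
  \begin{equation*}
    y=\sum_{j=1}^n\lambda_j\big((1-\theta)y_j+\theta w\big).
  \end{equation*}
  Since $f_j((1-\theta)y_j+\theta w)\ge f_j(y_j)-2\theta>1-\alpha$, we
  conclude that $y\in C$.
\end{proof}

We can now characterize strong regularity.

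\begin{theorem}\label{thm:char}
  For a separable infinite-dimensional Banach space $X$ the following
  are equivalent.
  \begin{enumerate}
  \item\label{it:nsr} $X$ is not strongly regular.
  \item\label{it:p3} $X$ has an equivalent norm with \textup{P3}.
  \item\label{it:l2} $\ell_2(X)$ has an equivalent norm with \Ptwo.
  \end{enumerate}
  If $X$ does not contain $\ell_1$, or if $X$ contains $X\oplus X$, they
  are also equivalent to
  \begin{enumerate}[resume]
  \item\label{it:p2} $X$ has an equivalent norm with \Ptwo.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Theorem~\ref{thm:renorm} shows that \ref{it:nsr} implies the other
  statements, because $\ell_2(X)$ contains $X$ and is isomorphic to its
  square.

  The unit ball of a strongly regular space has a convex combination of
  slices $C$ with $\diam C<1$. Then $\frac12(C-C)$ is a convex
  combination of slices contained in the ball of radius $\frac12$. So P3
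  fails. In infinite dimensions every non-empty relatively weakly open
  subset of the closed ball meets the sphere, so \Ptwo{} fails too.

  It remains to check that $\ell_2(X)$ is strongly regular when $X$ is.
  Let $C\subset\ell_2(X)$ be closed, bounded and convex, and let
  $\eps>0$. A finitely supported norm-one functional which almost
  attains $\sup_{x\in C}\|x\|$ on $C$ gives a number $N$ and a slice $U$
  of $C$ on which the part after the $N$th coordinate has norm less than
  $\eps$. Apply the strong regularity of $X$ to the coordinates
  $1,\dots,N$ in turn, each time inside all the convex relatively weakly
  open sets obtained so far. We get a convex combination of non-empty
  relatively weakly open subsets of $U$ whose first $N$ coordinate
  projections have diameter less than $\eps/N$. It has diameter at most
  $3\eps$, and by Bourgain's lemma it contains a convex combination of
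  slices of $C$.
\end{proof}

In the proof of Theorem~\ref{thm:renorm}, the points of norm one are
reached only as limits. In the presence of $c_0$ we can use a ball for
which no closure needs to be taken.

\begin{theorem}\label{thm:c0}
  Every separable Banach space which contains an isomorphic copy of
  $c_0$ has an equivalent norm with \textup{P2}.
\end{theorem}

\begin{proof}
  Let $\Gamma$ be the tree of non-empty finite sequences of positive
  integers, and write $r\preceq t$ if $r$ is an initial segment of $t$.
  By Sobczyk's theorem we may assume that $X=V\oplus c_0(\Gamma)$. We
  regard $V$ and $c_0(\Gamma)$ as subspaces of $X$, and we write $x(t)$
  for the coordinates of the $c_0(\Gamma)$-part of $x$. Let $(u_m)$ be a
  sequence in $B_V$ all of whose tails are dense. Define
  \begin{equation*}
    a_t=u_{t_1}+\sum_{r\preceq t}e_r,\qquad
    D_0=\conv\big(B_V\cup\{\pm a_t:t\in\Gamma\}\big),\qquad
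    D=D_0+B_{c_0(\Gamma)},
  \end{equation*}
  where $t_1$ is the first term of $t$. Call a finite set
  $F\subset\Gamma$ a \emph{stem} if $r\preceq t\in F$ implies $r\in F$.
  Let $P_F$ be the projection which deletes the coordinates outside $F$
  and fixes $V$.

  \medskip\noindent
  \textbf{The set $D$ is a unit ball.}

  Only closedness needs an argument. Let $x\in\overline D$, and take a
  stem $F$ with $|x(t)|<1$ for $t\notin F$. Each $P_Fa_t$ lies in $B_V$
  or equals $a_r$ for some $r\in F$. So $P_F$ maps $D$ into the closed
  set
  \begin{equation*}
    \conv\big(B_V\cup\{\pm a_t:t\in F\}\big)+B_{\ell_\infty(F)} .
  \end{equation*}
  Hence $P_Fx$ lies in this set, and adding $x-P_Fx$ to its second
  summand shows that $x\in D$.

  \medskip\noindent
  \textbf{Definition of the open set.}

  Let $C=\sum_{j=1}^n\lambda_jS_j$ with $\lambda_j>0$,
  $S_j=\{x\in D:f_j(x)>1-\alpha\}$ and $\sup f_j(D)=1$. Every point of
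  $B_V$ is in the weak closure of the points $a_{(m)}=u_m+e_{(m)}$. So
  there are signs $\sigma_j$, nodes $t^j\in\Gamma$, and finitely
  supported $v_j\in c_0(\Gamma)$ with $\|v_j\|_\infty<1$, such that
  \begin{equation*}
    w_j=\sigma_ja_{t^j}+v_j\quad\text{satisfies}\quad
    f_j(w_j)>1-\alpha/2 .
  \end{equation*}
  Take a stem $F$ which contains all the $t^j$ and the supports of the
  $v_j$, with $\sum_{t\notin F}|f_j(e_t)|<\alpha/8$ for all $j$. Choose
  distinct $r^1,\dots,r^n\notin F$, where $r^j$ is an immediate
  successor of $t^j$. They are pairwise incomparable. Put
  $\bar w=\sum_j\lambda_jw_j$ and $\bar v=\sum_j\lambda_jv_j$. For
  $0<\tau<\min_j\lambda_j$, let $W$ be the set of all $y\in D$ with
  \begin{equation*}
    |y(t)-\bar w(t)|<\tau\quad(t\in F),\qquad
    \sigma_jy(r^j)>1+\lambda_j-\tau\quad(1\le j\le n).
  \end{equation*}
  This set is relatively weakly open in $D$, and it contains the point
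  \begin{equation*}
    \sum_j\lambda_j\sigma_ja_{r^j}
    +\Big(\bar v+\sum_j\sigma_je_{r^j}\Big).
  \end{equation*}

  \medskip\noindent
  \textbf{Conclusion.}

  Let $y\in W$, and write $y=z+v$ with $z\in D_0$ and
  $\|v\|_\infty\le1$. Then $\sigma_jz(r^j)>\lambda_j-\tau$. So a convex
  representation of $z$ must give weight more than $\lambda_j-\tau$ to
  the set $A_j=\{\sigma_ja_t:t\succeq r^j\}$. These sets are disjoint,
  and therefore
  \begin{equation*}
    z=\sum_j(\lambda_j-\tau)y_j+n\tau w,\qquad
    y_j\in\conv A_j,\quad w\in D_0 .
  \end{equation*}
  Put $z_j=(1-\tau/\lambda_j)y_j+(\tau/\lambda_j)w\in D_0$, so that
  $z=\sum_j\lambda_jz_j$. Since $P_Fy_j=\sigma_ja_{t^j}$, we have
  $\|P_Fz_j-\sigma_ja_{t^j}\|=O(\tau)$. The first condition defining $W$
  then gives $\|P_Fv-\bar v\|_\infty=O(\tau)$. Define
  \begin{equation*}
    x_j=z_j+(v+v_j-\bar v).
  \end{equation*}
  The vector in parentheses equals $v$ outside $F$, and on $F$ it is
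  within $O(\tau)$ of $v_j$. So $x_j\in D$ for small $\tau$, and clearly
  $y=\sum_j\lambda_jx_j$. Finally, $\|P_Fx_j-w_j\|=O(\tau)$ and
  $|x_j(t)|\le2$ for all $t$. Thus
  \begin{equation*}
    f_j(x_j)>1-\alpha/2-\alpha/4-O(\tau)>1-\alpha
  \end{equation*}
  for small $\tau$, uniformly in $y\in W$. Hence $W\subset C$.
\end{proof}

\section{Questions and remarks}\label{sec:questions}

The following questions are left open.

\begin{enumerate}
\item Does every separable space which is not strongly regular have an
  equivalent norm with \Ptwo? In a counterexample, every subspace that
  is not strongly regular would contain $\ell_1$ and would not contain
  its own square.
\item Can \Ptwo{} be replaced by P2 in Theorem~\ref{thm:char}?
\item Do the results extend to non-separable spaces? For instance, does
  every space containing $c_0$ have an equivalent norm with P2?
\end{enumerate}

\begin{remark}
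  Property P2 is formally close to P1. Suppose that $X$ has P2, that $C$
  is a convex combination of slices of $B_X$, and that a weakly open set
  $U$ meets $C$. Then $U\cap C$ contains a convex combination of
  non-empty relatively weakly open subsets of $B_X$. By Bourgain's lemma
  and P2, it contains a non-empty relatively weakly open set. So the
  relative weak interior of $C$ is weakly dense in $C$.

  Isomorphically the two properties are nevertheless different. A space
  with a complemented copy of $\ell_1$ fails P1 in every equivalent
  norm, by \cite{ABHLP} together with \cite{Hal}. Yet
  $c_0\oplus\ell_1$ has a norm with P2 by Theorem~\ref{thm:c0}.
\end{remark}

\begin{example}
  The space $C[0,1]$ fails P2 in its usual norm, but it has an
  equivalent norm with P2. The same kind of norm exists on $V\oplus c_0$
  for every separable $V$. By Case~II of Theorem~\ref{thm:renorm}, every
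  separable space containing $L_1[0,1]$ has an equivalent norm with
  \Ptwo{} and P3, whether or not the copy is complemented.
\end{example}

\begin{example}
  Let $X$ be infinite-dimensional with an unconditional basis. If $X$
  does not contain $c_0$, then the basis is boundedly complete, so $X$
  has the Radon--Nikod\'ym property and is strongly regular. Hence $X$
  has an equivalent norm with P2 if and only if it contains $c_0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABHLP}
T.~A. Abrahamsen, J.~Becerra~Guerrero, R.~Haller, V.~Lima, and
M.~P\~oldvere, \emph{Banach spaces where convex combinations of
relatively weakly open subsets of the unit ball are relatively weakly
open}, Studia Math. \textbf{250} (2020), 297--320.

\bibitem{AL}
T.~A. Abrahamsen and V.~Lima, \emph{Relatively weakly open convex
combinations of slices}, Proc. Amer. Math. Soc. \textbf{146} (2018),
4421--4427.

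\bibitem{AOR}
S.~Argyros, E.~Odell, and H.~Rosenthal, \emph{On certain convex subsets
of $c_0$}, Functional analysis (Austin, 1986--87), Lecture Notes in
Math., vol.~1332, Springer, 1988, pp.~80--111.

\bibitem{BLR1}
J.~Becerra~Guerrero, G.~L\'opez-P\'erez, and A.~Rueda~Zoca,
\emph{Subspaces of Banach spaces with big slices}, Banach J. Math. Anal.
\textbf{10} (2016), 771--782.

\bibitem{BLR2}
J.~Becerra~Guerrero, G.~L\'opez-P\'erez, and A.~Rueda~Zoca,
\emph{Lipschitz slices versus linear slices in Banach spaces},
arXiv:1604.04430.

\bibitem{Bl}
D.~Blackwell, \emph{An analog of the minimax theorem for vector
payoffs}, Pacific J. Math. \textbf{6} (1956), 1--8.

\bibitem{FHHMZ}
M.~Fabian, P.~Habala, P.~H\'ajek, V.~Montesinos, and V.~Zizler,
\emph{Banach space theory}, Springer, New York, 2011.

\bibitem{GGMS}
N.~Ghoussoub, G.~Godefroy, B.~Maurey, and W.~Schachermayer, \emph{Some
topological and geometrical structures in Banach spaces}, Mem. Amer.
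Math. Soc. \textbf{70} (1987), no.~378.

\bibitem{Hal}
R.~Haller, \emph{Weak stability and binary convex combinations of
slices}, arXiv:2608.11827.

\bibitem{HKP}
R.~Haller, P.~Kuuseok, and M.~P\~oldvere, \emph{On convex combinations
of slices of the unit ball in Banach spaces}, arXiv:1703.02919.

\bibitem{Ham}
S.~Hamad, \emph{A selection criterion for Daugavet renormings},
arXiv:2612.37719.

\bibitem{LL}
J.~Langemets and G.~L\'opez-P\'erez, \emph{Bidual octahedral renormings
and strong regularity in Banach spaces}, J. Inst. Math. Jussieu
\textbf{20} (2021), 569--585.

\bibitem{LMR}
G.~L\'opez-P\'erez, M.~Mart\'{\i}n, and A.~Rueda~Zoca, \emph{Strong
diameter two property and convex combinations of slices reaching the
unit sphere}, arXiv:1703.04749.

\bibitem{LM}
G.~L\'opez-P\'erez and R.~Medina, \emph{A characterization of the weak
topology in the unit ball of purely atomic $L_1$ preduals},
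arXiv:2012.04940.

\bibitem{Ros}
H.~P. Rosenthal, \emph{A characterization of Banach spaces containing
$\ell^1$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 2411--2413.

\bibitem{Sch}
W.~Schachermayer, \emph{For a Banach space isomorphic to its square the
Radon--Nikod\'ym property and the Krein--Milman property are
equivalent}, Studia Math. \textbf{81} (1985), 329--339.

\end{thebibliography}
\end{document}
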